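# A first-order transition for bootstrap percolation on continuum scale-free percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** On non-spatial random graphs, the final density of bootstrap percolation jumps at a critical edge density. We prove that such a jump also occurs in a spatial network with finite mean degree, in every dimension $d\ge2$. The network is continuum scale-free percolation with decay exponent slightly above $d$, a large fixed threshold, and weights concentrated near their mean. Constant weights and power-law tails are both allowed. The same proof gives a macroscopic avalanche in a driven zero-temperature random-field model. The main step shows that a front in the random medium changes from pinned to moving within a polynomially small window.

## 1. Introduction

Opinions, defaults and neuronal activity often spread by reinforcement: a node reacts only after several contacts. The standard model is *bootstrap percolation*, in which a vertex becomes active once it has $k$ active neighbours. On the Erdős–Rényi graph the final active fraction is a discontinuous function of the parameters [11]. This jump is the usual explanation for sudden global cascades.

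Two new effects appear when the network lies in space:

- *Nucleation:* a rare dense patch of active vertices can grow as a droplet, long before the non-spatial model becomes unstable.
- *Pinning:* the boundary of a droplet moves through a disordered medium, and can get stuck on any scale.

Pinning could leave a frozen mixture of active and inactive regions whose proportions vary continuously. Whether the jump survives in finite dimension has been studied by simulation, with answers that depend on the parameters [9, 20]. We prove that it survives in the following model.

**Definition 1.1 (Continuum scale-free percolation).** Let $\alpha=d+\sigma>d$ and $J(x)=c_J(1\vee|x|)^{-\alpha}$, with $|\cdot|$ the Euclidean norm and $\int J=1$. Let $X$ be a Poisson process of intensity $N$ on $\mathbb R^d$, with i.i.d. weights $W_x>0$ of mean one. Given these, join each pair $x,y$ independently by a Poisson number of edges with mean $\lambda W_xW_yJ(x-y)/N$.

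The mean degree is $\lambda$. This is the model of Deijfen, van der Hofstad and Hooghiemstra [5] in the continuum form of [6], with the kernel capped at distance one. Parallel edges are kept, as in the Norros–Reittu graph [13]. Constant weights give long-range percolation.

**Definition 1.2 (Bootstrap percolation).** Each vertex is initially active with probability $p$, independently. A vertex becomes active once at least $k$ edges join it to active vertices. Let $\Theta(\lambda)$ be the fraction of vertices that are eventually active.

Heydenreich, Hulshof and Jorritsma [10] studied the supercritical structure of scale-free percolation, and proposed comparing its critical behaviour with that of non-spatial graphs. We make such a comparison for the order of the cascade transition.

## 2. Main results

### Discontinuity of the final density

**Theorem 2.1 (First-order transition).** *For each $d\ge2$ there is $\sigma_0>0$, and for each $\alpha\in(d,d+\sigma_0)$ there are $m$ and $k_0$, with the following property. Let*
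$$k\ge k_0,\qquad k\le N\le k^{10},\qquad 0<p\le 1/k,\qquad \mathbb E|W-1|^m\le k^{-m/2}.$$
*Then there is $\lambda_c$ with $|\lambda_c/(2k)-1|\le k^{-\sigma}$ such that*
$$\Theta(\lambda)\le 16/k\quad\text{for all }\lambda\le\lambda_c,\qquad \Theta(\lambda)\ge1-16/k\quad\text{for all }\lambda>\lambda_c .$$

The jump occurs at fixed $k$, $N$ and $p$. It is not a limit of steeper and steeper continuous curves. Its location stays near $2k$ however small $p$ is, whereas on the Erdős–Rényi graph it tends to infinity as $p\downarrow0$. The weight condition holds for $W\equiv1$. It also holds, for large $k$, if $W$ is proportional to $1+P/k$ with $P$ Pareto of index larger than $m$. In that case the degrees follow a power law.

### A macroscopic avalanche

We deduce Theorem 2.1 from a statement about random thresholds.

**Definition 2.2 (Threshold growth).** Give the points of $X$ i.i.d. marks $(W_x,\theta_x)$ with $\theta_x\in[-\infty,\infty)$. For $S\subset X$ let
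$$JS(x)=N^{-1}\sum_{y\in S}W_yJ(x-y).$$
The set $S$ *activates* $x$ in the field $\varphi$ if $\theta_x<JS(x)+\varphi(x)$. Let $S_f$ be the set obtained from $\varnothing$ by repeated activation in the constant field $f$.

Put $I=[\frac12-k^{-1/4},\frac12+k^{-1/4}]$. We assume that, given $W$, the law of $\theta$ restricted to $\mathbb R$ has a density $\pi_W$ with Lipschitz constant at most $k^2(1+W)^2$, and that
$$\mathbb EW=1,\quad \mathbb EW^m\le2,\quad \mathbb E[(1+W)\mathbf 1_{\theta\notin I}]\le 3/k,\quad \mathbb E\big[\sup\nolimits_{I^c}\pi_W^4\big]\le k^{-4}.\tag{2.1}$$

**Theorem 2.3 (Macroscopic avalanche).** *Let $d,\alpha,m,k,N$ be as in Theorem 2.1, and let the marks satisfy these assumptions. There is $f_c$ with $|f_c|\le k^{-2\sigma}$ such that the fraction of points in $S_f$ is at most $16/k$ if $f\le f_c$, and at least $1-16/k$ if $f>f_c$ and $\mathbb P(\theta<f)>0$.*

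For $W\equiv1$ and Gaussian $\theta$ with mean $1/2$ and variance $1/k$, this is the driven zero-temperature random-field model of Sethna et al. [16], with $\{0,1\}$-valued spins on Poisson sites and power-law couplings.

### Idea of the proof

The boundary of a droplet of radius $s$ feels a field smaller by about $s^{-\sigma}$ than a flat front does. Suppose flat fronts of size $s$ pass from pinned to moving in a window of fields much narrower than $s^{-\sigma}$. Then droplets stay blocked up to and including the field at which flat fronts move, and the density must jump.

To bound the window, we follow a front at two nearby fields. At each scale, either the active phase protrudes at the larger field or the inactive phase protrudes at the smaller one, with probability bounded below. This uses a bending of space that preserves the Poisson process. A protrusion changes the field at all smaller scales and multiplies the gap between the two fields by a constant. After logarithmically many scales, a polynomially small gap exceeds the window that is already known.

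### Related results and open questions

*Spatial bootstrap percolation.* On the nearest-neighbour lattice the critical seed density is $0$ or $1$ [14]. A discontinuous transition at a non-trivial point was proved by Toninelli and Biroli [19] for a specially designed anisotropic rule. Outbreak thresholds on geometric scale-free graphs with infinite-variance degrees were found in [3, 12]. The closest result is that of Falgas-Ravry and Sarkar [8]. For random geometric graphs with logarithmically growing degrees, they found the threshold at which a large droplet grows; it corresponds to our value $2k$. In their setting the disorder vanishes in the limit. The nucleation picture appears heuristically in [18]. We know of no earlier proof of a jump at a non-trivial point for the $k$-neighbour rule on a Euclidean random graph of fixed mean degree.

*Avalanches.* For the nearest-neighbour random-field model in dimensions two and three, Ding, Yang and Zhuang [7] located the field at which most spins flip as the disorder vanishes. They left open whether the spins flip simultaneously. Theorem 2.3 answers this for a long-range model, not for theirs. For rigorous work on depinning, see [1].

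*Borrowed ideas.* The reduction to thresholds is Sellke's construction [15]. The two-sided alternative is inspired by Caffarelli, Souganidis and Wang [2], and the gain from a distant set of positive measure by nonlocal regularity theory [17]. The bending is a version of the statistical tilt symmetry used in physics.

*Open questions.* The proof needs rotation invariance, small $\sigma$, large $k$ and concentrated weights. Does the jump persist on $\mathbb Z^d$, for $k=2$, or for finite-range kernels in $d\ge3$?

### Organization

Section 3 derives Theorem 2.1 and fixes notation. Section 4 treats the two pure phases, and Section 5 proves a comparison lemma. Section 6 bounds the depinning window. Section 7 proves Theorem 2.3.

## 3. Preliminaries: thresholds, scales and clamped growth

*Proof of Theorem 2.1 from Theorem 2.3.* Work first in a bounded region. Process the active vertices one at a time, revealing their edges to inactive vertices. Each pair is examined at most once, so the edges arriving at $x$ can be read from consecutive intervals of a unit-rate Poisson process attached to $x$. Let $\gamma_x$ be its $k$-th arrival. The final set then has the law of threshold growth in zero field, with threshold $\gamma_x/(\lambda W_x)$, or $-\infty$ at a seed. In both models each activation has a finite witness, so the identity extends to $\mathbb R^d$.

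Let $\lambda\in[k,4k]$, and add $f=1/2-k/\lambda$ to both the thresholds and the field. The threshold density has Lipschitz constant $O(kW^2)$ and is at most $k(1+W)$. If $|W-1|\le k^{-1/3}$, its supremum and its integral off $I$ are superpolynomially small in $k$. The remaining weights have probability at most $k^{-m/6}$. Thus (2.1) holds for $m\ge100$ and large $k$.

Hence $\Theta(\lambda)\notin(16/k,1-16/k)$. It is small if $f\le-k^{-2\sigma}$ and large if $f>k^{-2\sigma}$. Finally, $\Theta$ is nondecreasing, and it is left-continuous because witnesses are finite. ∎

**Constants and scales.** Constants $c,C$ depend only on $d$ unless indicated. Set $\kappa=10^4d$, $M=3d\kappa^2$ and $K=6\kappa$. We take $\sigma$ small depending on $d$, then $m$ large, then $k$ large. Note that $c_J\asymp\sigma$ and $\int_{|x|>s}J\le s^{-\sigma}$. Put
$$\ell_0=k,\quad \ell_{j+1}=\ell_j^\kappa,\quad \delta_j=\ell_{j+1}^{-\sigma},\quad R_j=\ell_{j+1}^2,\quad \rho_j=\ell_j^5,$$
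$$a_j=\ell_j^{1/2},\quad u_j=\ell_j^{1/100},\quad r_j=u_j^{10},\quad t_j=u_j^{12}.$$
We omit the level $j$ when it is clear. A quantity is *negligible* if it is $O(\delta^2)$. Both $R^{-\sigma}$ and any fixed power $\ell^{-c}$ are negligible. A point $x$ has *mass* $W_x/N$, and *density* means mass per volume.

**Irregular points.** A *$j$-cube* is a cube of the grid $\ell_j\mathbb Z^d$. Its *core* is the concentric ball of radius $10d\ell_j$. Each cube carries an independent auxiliary random variable, and a *sample* is the marked process together with these variables. In Section 6 we inductively declare some cubes *bad*, by a translation-covariant rule with this property:

**(B)** Whether a $j$-cube is bad depends only on its auxiliary variable and on the positions, weights and rounded thresholds $\lfloor\ell_j\theta\rfloor$ in its core. It is bad with probability at most $\ell_j^{-M}$.

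Let $D_j$ consist of the points with $\theta\notin I$, and of the points within distance $\rho_i$ of the centre of a bad $i$-cube with $i<j$. The other points are *($j$-)regular*. Let $D_\infty=\bigcup_jD_j$. By (2.1), (B) and Cauchy–Schwarz, in every unit cube
$$\mathbb E[\text{mass of }D_\infty]\le4/k,\qquad \mathbb E[\#D_\infty]\le 4N/k.\tag{3.1}$$

**Experiments.** A set $S$ is *closed on $U$* if it activates no point of $U\setminus S$. It is *generated on $U$* if $S\cap U$ can be enumerated so that each point is activated by $S\setminus U$ together with its predecessors.

For regions $\Omega_0\subset\Omega_1$, the *experiment* $S_j(\Omega_0,\Omega_1,\varphi)$ is the final set when the regular points of $\Omega_0$ start active and only points of $D_j\cup\Omega_1$ may be activated. Its field always satisfies $|\varphi|\le2$ and is $1/t$-Lipschitz.

**Lemma 3.1 (Points act as a field).** *Let $f$ be a constant field, $A$ a set of regular points, and $U=D\cup(\Omega_1\setminus\Omega_0)$.*

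1. *Suppose $S$ is closed on $U$ and contains $A$ and the regular points of $\Omega_0$, with $A\cap\Omega_1=\varnothing$. If $\varphi\le f+JA$, then $S\supset S_j(\Omega_0,\Omega_1,\varphi)$.*
2. *Suppose $S\subset D\cup\Omega_1$ is generated on $U$, and $A\subset\Omega_0\setminus S$. If $\varphi\ge f-JA$, then $S\subset S_j(\Omega_0,\Omega_1,\varphi)$.*

*Proof.* Induct along the activations of the smaller set. It is disjoint from $A$, and the larger set contains $A$. ∎

## 4. The pure phases

Fix $j$, and assume (B) for lower levels. Write $J=J^r+J_r$, where $J_s(x)=J(|x|\vee s)$. Then $J^r$ has range $r$ and
$$\int J_r=r^{-\sigma},\qquad |\nabla J_r|\le CJ_r/r,\qquad J_r*J_r\le Cr^{-\sigma}J_r.\tag{4.1}$$

A *local system* has kernel $J^r$, a constant field $h$, a sign, and bounded deterministic regions $V,V_1$. All points of $V_1$ start active. For sign $+$, so do the regular points of $V$. Only points of $D\cap V$ may be activated.

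Tile space by cubic *cells* of a common side in $[u^9,2u^9]$, each a union of $(j-1)$-cubes (unit cubes if $j=0$). Let $\rho_*=\ell^{5/\kappa}$ and $n=100M\kappa$.

**Lemma 4.1 (Small avalanches).** *The following hold in every local system.*

1. *Add to $V_1$ a deterministic set $\Delta_0$ of diameter at most $6\rho_*$. The newly active mass has $L^n$ norm at most $u^{1/2}$. With probability at least $1-e^{-\sqrt u}$, it lies within distance $u^{11}/2$ of $\Delta_0$.*
2. *Raising $h$ by $\eta$ raises the expected active density in a cell by at most $\chi\eta$, where $\chi=(\log\ell)^C$.*

*Proof.* In this proof multiplicative constants may depend on $\sigma$. Process active points one at a time, with priorities fixed by their positions. Processing a point adds its contribution to all fields. Finish the unperturbed growth, then apply the perturbation. The *parent* of a newly activated point is the point, or the field increase, that triggers it. In part 2 put $\Delta_0=\varnothing$.

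*A tree of defects.* A *defect* is either a single point with $\theta\notin I$, of level $-1$, or the ball of radius $\rho_i$ around a bad $i$-cube, of level $i<j$. Write $3\Delta$ for the concentric triple, with $3\Delta=\Delta$ for single points and for $\Delta_0$.

Go through the new points in order of activation. When one lies outside $\bigcup_{s'<s}3\Delta_{s'}$, call it the *entry* $e_s$, and let $\Delta_s$ be a defect of highest level containing it. The *father* of $\Delta_s$ is the earliest listed set whose triple contains the parent $v_s$ of $e_s$. If the parent is the field increase, the father is $\Delta_0$. This defines a tree rooted at $\Delta_0$.

The cores of the listed cubes are disjoint. Indeed, for equal levels an intersection puts the later entry in the earlier triple. For different levels it puts the smaller ball inside the larger, contradicting the choice of highest level.

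Also, the core of $\Delta_s$ contains no entry $e_{s'}$ with $s'\ne s$. This is clear for $s'>s$. For $s'<s$, the level of $\Delta_{s'}$ would be at least that of $\Delta_s$, giving $\Delta_s\subset3\Delta_{s'}$.

*The probability of a subtree.* Consider a rooted subtree with at most $n$ leaves, relabelled $\Delta_1,\dots,\Delta_l$ in order of listing. Condition on all positions and weights, and specify the entries and parents. Also fix the auxiliary variables and all thresholds except those of the entries.

Suppose first that $D$ is frozen. Until $v_s$ is processed, nothing changes if $\theta_{e_s},\dots,\theta_{e_l}$ are replaced by $+\infty$. So $\theta_{e_s}$ must lie in an interval of length $W_{v_s}J^r(e_s-v_s)/N$, or $\eta$, determined by the earlier entries' thresholds.

As the entries' thresholds vary, $D$ changes only through their membership of $I$ and through cubes whose cores contain an entry. Let $d_s$ be the distance from $e_s$ to the entry of its father. For the root use a fixed point of $\Delta_0$; in part 2 we need only paths, and put $d_1=0$. A tour of the tree shows that at level $i$ there are at most $C(1+\sum_s 1\wedge(d_s/\ell_i))$ such cubes. Since $\ell_i$ grows doubly exponentially, $D$ takes at most
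$$(\log\ell)^C\prod_sC\log^C(3+d_s)$$
values. We sum over these values and integrate the entries' thresholds from last to first.

Each integration gives the interval length times the supremum of $\pi_{W_{e_s}}$ over the thresholds that make $\Delta_s$ a defect. For a single point this is $\sup_{I^c}\pi_{W_{e_s}}$. For a ball of level $i$, use the Lipschitz bound: $\pi_W(\theta)$ is at most $2\ell_i(1+W)$ times the square root of the probability of the rounding interval containing $\theta$. By (B), the supremum is at most
$$2\ell_i(1+W_{e_s})\,\mathbb P(\text{the cube is bad}\mid\text{everything except }\theta_{e_s})^{1/2}.$$

Now average over the remaining thresholds and auxiliary variables, using disjointness of the cores and Jensen's inequality. Average over the weights by Cauchy–Schwarz and (2.1). Each weight occurs to a bounded power, because entries with the same parent have the same father. Sum over single-point defects by the Mecke formula; they lie outside the listed cores.

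Summing over entries and parents inside balls produces bounded powers of the point counts $n_s$ of the triples. For $\Delta_0$, count in a surrounding ball of radius $6\rho_*$. The function $\sum_s\mathbf 1_{3\Delta_s}/\mathbb En_s$, summed over balls, is at most one. Therefore $\mathbb E\exp(\sum_s n_s/\mathbb En_s)\le C^{l+1}$, also after inserting the single points. One more use of Cauchy–Schwarz replaces the counts by their means, at a cost $C^{l+1}$.

Let $z_s$ be the centre of $\Delta_s$, let $s^-$ be its father, and put $\hat J(x)=J(x)\log^C(3+|x|)$. We have bounded the probability of the subtree by
$$(\log\ell)^C\prod_{s=1}^l C\,\mathsf a(\Delta_s)\,\hat J(z_s-z_{s^-})\,\mathsf b(\Delta_{s^-}),\tag{4.2}$$
where $\mathsf b(\Delta_0)=\rho_*^{2d+1}$ and
$$(\mathsf a,\mathsf b)=\begin{cases}(Nk^{-1}\,dz,\ N^{-1})&\text{for a single point},\\ (N\ell_i^{1-M/2}\rho_i^{2d+1},\ \rho_i^{2d+1})&\text{for a ball of level }i.\end{cases}$$
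The at most $n^l$ listing orders are absorbed in $C^l$. Weighting by the masses of at most $n$ chosen triples adds a factor $C\mathsf b$ for each. In part 2, the first factor $\hat J\mathsf b$ is replaced by $\eta$.

*Summation.* Since $N\le k^{10}$,
$$\sup_z\sum_\Delta \mathsf a(\Delta)\mathsf b(\Delta)\hat J(z_\Delta-z)\le C/k .$$
So sums over paths converge geometrically.

The triples cover all new points. Expand the $n$-th power of their total mass, and split each resulting subtree into $n$ paths. Attaching a path costs at most $(l+1)\rho_*^{2d+1}$. The $L^n$ norm is thus at most $C(\log\ell)^C\rho_*^{2d+1}\le u^{1/2}$.

Travelling distance $u^{11}/2$ needs a path of length at least $u/10$, which gives the distance bound.

For part 2, sum each path from its far end. The last triple must meet the cell, and these defects have total $\mathsf{ab}$ at most $C/k$ times the cell volume. ∎

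For a cell $Z$, let $V(Z)$ be the concentric ball of radius $u^{11}$. Let $L^\pm(Z,h)$ be the local system with $V=V(Z)$ and $V_1=\varnothing$. Let $\bar L^\pm(Z,h)$ be the same system with everything outside $V(Z)$ active. Let $F^\pm(h)$ be the expected density of $L^\pm(Z,h)$ in $Z$. These functions do not depend on $Z$, and are nondecreasing and $\chi$-Lipschitz.

Call a sample *tame around $x_0$* if the following hold for all cells meeting $B(x_0,10R)$, both signs, and all *grid values* $h\in\ell^{-1}\mathbb Z\cap[-20,20]$:

- **(T1)** $L^\pm(Z,h)$ and $\bar L^\pm(Z,h)$ agree in $Z$.
- **(T2)** Their density in $Z$ is within $1/u$ of $F^\pm(h)$.
- **(T3)** The density of $X$ in $Z$ is within $1/u$ of $1$, and that of $D$ is at most $\sigma/2$.
- **(T4)** $JX\le\ell^{\sigma/10}$ on $B(x_0,5R)$, and $X$ has density at most $2$ in $B(x_0,iR)$ for all integers $i\ge1$.

**Lemma 4.2.** *A sample is tame around $x_0$ with probability at least $1-\ell_{j+1}^{-3M}$.*

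*Proof.* For (T1), activate the layer of width $r$ around $V(Z)$ in small pieces, and apply Lemma 4.1(1) to each.

For (T2), resample the data in one $(j-1)$-cube. This changes $X$ and $D$ only in a ball $\Delta_0$ of radius $3\rho_*$. In each sample, $L^\pm$ lies between the systems with $\Delta_0$ deleted and with $\Delta_0$ fully active. The first of these is common to both samples. So the mass changes by at most $2u^{1/2}$ in $L^n$.

At most $Cu^{11d}$ cubes matter. Burkholder's inequality $\|\sum\xi_i\|_n\le C_n(\sum\|\xi_i\|_n^2)^{1/2}$ for martingale differences bounds the centred mass by $u^{6d}$ in $L^n$. The cell volume is at least $u^{9d}$, so Markov's inequality and a union bound give (T2). The same argument and (3.1) give (T3).

Property (T4) follows from $m$-th moment bounds for the masses of unit cubes and of balls. ∎

From now on samples are tame around a point near the region considered. When integrating against $J_r$, possibly times a $1/r$-Lipschitz cutoff, we may replace masses by cell densities with negligible error.

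Write $h_S=J_rS+\varphi$. If $S$ is generated on $D\cap V(Z)$ and $h_S\le h$ there, then $S\subset\bar L^+(Z,h)$, by induction along the activations. If $S$ is closed on $D\cap V(Z)$ and $h_S\ge h$ there, then $S\supset L^-(Z,h)$. Hence, under the respective assumptions,
$$F^-\big(\inf_{V(Z)}h_S\big)-2/u\ \le\ \text{density of $S$ in $Z$}\ \le\ F^+\big(\sup_{V(Z)}h_S\big)+2/u.\tag{4.3}$$
The upper bound holds with $F^-$ if $S$ has no regular point in $V(Z)$. The lower bound holds with $F^+$ if $S$ contains them all. Put $\xi=\chi r^{-\sigma}\le u^{-5\sigma}$.

**Lemma 4.3 (The field is smooth inside a phase).** *Let $F$ be $F^+$ or $F^-$, and let $\omega\ge0$. Suppose that in every cell in $B(x,t/2)$ the density of $S$ lies between $F(\inf_{V(Z)}h_S-\omega)-2/u$ and $F(\sup_{V(Z)}h_S)+2/u$. Then $h_S$ oscillates by at most $2\xi\omega+\delta^2$ on $B(x,10u^{11})$.*

*Proof.* Let $i_0=\lceil1/\sigma\rceil$ and $s=t/(10i_0)$. Let $O_i$ be the supremum of $|h_S(y)-h_S(y')|$ over $|y-x|\le10u^{11}+2is$ and $|y-y'|\le20(i+1)u^{11}$.

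The part $J_sS+\varphi$ contributes at most $C_\sigma/u$. The kernel $J_r-J_s$ has range $s$ and integral at most $r^{-\sigma}$. Comparing cell densities at points differing by $y'-y$ gives
$$O_i\le\xi(O_{i+1}+\omega)+C_\sigma/u\qquad(i<i_0).$$
Iterate, using $O_{i_0}\le C$ and $\xi^{i_0}\le1/u$. ∎

## 5. Comparing two experiments

**Bending.** Write points as $(y,z)\in\mathbb R^{d-1}\times\mathbb R$. Choose a smooth vector field $A(y)$ supported in $\{|y|<1\}$ such that $b=\operatorname{div}A$ satisfies $b\le1$, with $b=1$ on $\{|y|\le1/2\}$. Choose a smooth cutoff $\psi(z)$ supported in $(-1,1)$ and equal to one on $[-1/2,1/2]$. Put
$$P=\psi(z)\big(A+\tfrac12z^2\nabla b\big),\qquad \mathbf v=(-\partial_zP,\ \operatorname{div}_yP).$$
The field $\mathbf v$ is divergence-free. For $|z|\le1/2$ it equals $(-z\nabla b,\ b+\frac12z^2\Delta b)$, so its symmetric gradient is $O(|z|)$.

For $L\in[u^{14},u^{16}]$ and small $\beta$, let $\Psi_{L,\beta}$ be the time-$5\beta/2$ flow of $\mathbf v$, rescaled by $L$. It preserves volume. It is the identity for $|y|\ge L$ or $|z|\ge L$. On $\{|z|\le C\beta L\}$ it raises points by at most $(5/2+C\beta^2)\beta L$, and it is the vertical translation by $5\beta L/2$ where also $|y|\le L/2$.

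Along the flow, the logarithmic derivative of a distance is an average of the symmetric gradient over the joining segment. So all distances change by a factor $1+O(\beta)$. If $x$ has $|z|\le C\beta L$, the relative change of $|x-x'|$ is at most
$$C\beta\min\big(\beta+|x-x'|/L,\ L/|x-x'|\big).\tag{5.1}$$

**Setting.** Let $S'=S_j(\Omega_0',\Omega_1',\varphi')$ and $S=S_j(\Omega_0,\Omega_1,\varphi)$ be experiments in samples $X'$ and $X$, each with its own irregular set. Let $\Lambda$ have diameter at most $10\ell$, and let $\Lambda^+$ be its $t$-neighbourhood.

Let $\Phi$ be an isometry, in which case $\beta=0$, or $\Psi_{L,\beta}$ composed with isometries. In the second case, $\Lambda^+$ must lie in $\{|z|\le C\beta L\}$ in the coordinates of $\Psi_{L,\beta}$. Assume the samples are tame around points within distance $R$ of $\Lambda$ and $\Phi\Lambda$, respectively.

Call a point $x$ within distance $R$ of $\Lambda$ *low* if $B(x,t)\cap\Omega_1'=\varnothing$, and *high* if $\Phi B(x,t)\subset\Omega_0$. Let $G$ be the set of low or high points. Let $Y$ be the $t$-neighbourhood of $(\Lambda\cup G)^c$.

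**Lemma 5.1 (Comparison).** *There is $C_0=C_0(d)$ such that $\Phi(S'\cap\Lambda)\subset S$ whenever:*

1. *$\Phi$ maps $X'\cap\Lambda^+$ onto $X\cap\Phi\Lambda^+$, preserving weights and changing thresholds by at most $1/\ell$;*
2. *$\Lambda^+\cap\Omega_0'=\varnothing$ and $\Phi\Lambda^+\subset\Omega_1$;*
3. *the $2r$-neighbourhood of $\partial\Lambda$ lies in $G$;*
4. *with $\psi_0=\sup(\varphi'-\varphi\circ\Phi)^+$, on $\Lambda^+$ we have*
$$\varphi\circ\Phi-\varphi'\ge(1+\sigma)\sup_{\Lambda^+}J*\mathbf 1_Y+\sigma\psi_0+C_0\big(\beta^2\ell^{\sigma/10}+\sigma\beta L^{-\sigma}+\delta^2\big).$$

*Proof.* Run the first experiment, but allow a point of $\Lambda$ only if its image lies in $S$. Call the result $\tilde S$. We show that this restriction never acts.

Put $h'=J_r\tilde S+\varphi'$ and $h=h_S\circ\Phi$. By (5.1) and (T4), there is $\gamma=C(\beta^2\ell^{\sigma/10}+\delta^2)\ge2/\ell$ such that any activation through $J^r$ inside $\Lambda^+$ remains valid after applying $\Phi$ and raising the field by $\gamma/2$. Let $\omega=\sup_{\Lambda^+}(h'-h+\gamma)^+$.

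Since $S$ is closed on $\Phi\Lambda^+$, for a cell of $X'$ and a grid value $g$,
$$V(Z)\subset\Lambda^+,\quad g\le\inf_{V(Z)}h-\gamma/2\quad\Longrightarrow\quad\Phi L^-(Z,g)\subset S.\tag{5.2}$$

*Step 1: smoothness.* Near a low point, $\tilde S$ satisfies the hypothesis of Lemma 4.3 with $F^-$ and this $\omega$. Only the lower bound for cells with $V(Z)\cap\Lambda\ne\varnothing$ needs comment. If $g\le\inf_{V(Z)} h'-\omega$, then (5.2) shows that no point of $L^-(Z,g)$ is forbidden, so $L^-(Z,g)\subset\tilde S$.

Thus $h'$ oscillates by at most $O=2\xi\omega+\delta^2$ near low points. Applying Lemma 4.3 to $S$ shows that $h$ oscillates by at most $\delta^2$ near high points.

*Step 2: the far field.* Let $E=J_r\tilde S-(J_rS)\circ\Phi$, and let $E^*(x)$ be the supremum of $E^+$ on $B(x,4u^{11})$. For $x\in G$, apply (4.3) to both sets, with $F^-$ if $x$ is low and $F^+$ if $x$ is high. The cell density of $\tilde S$ at $x$ exceeds that of $S$ at $\Phi x$ by at most
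$$\chi\big(E^*(x)+\psi_0+O\big)+4/u.$$

Split the masses using the cutoff $1\wedge(\operatorname{dist}(\cdot,G^c)/r)$. The part carrying the cutoff is controlled by this density bound. For the rest, use $\Phi(\tilde S\cap\Lambda)\subset S$ inside $\Lambda$. By condition 3, what remains is within distance $r$ of $(\Lambda\cup G)^c$, and there we use (T3) and (T4).

Let $Y_i$ be the $4(i+1)u^{11}$-neighbourhood of $(\Lambda\cup G)^c$. Within distance $2R$ of $\Lambda$ we obtain
$$E\le J_r*\mathbf 1_{Y_0}+\varepsilon+\chi J_r*(\mathbf 1_GE^*)+\xi(\psi_0+O)+C\delta^2,\tag{5.3}$$
where $\varepsilon$ is the error from distorting $J_r$ by $\Phi$. Throughout this region $\varepsilon\le C\beta r^{-\sigma}$. On $\Lambda^+$, (5.1) gives $\varepsilon\le C(\beta^2+\sigma\beta L^{-\sigma}+\delta^2)$.

Taking a supremum over $B(x,4u^{11})$ turns $J_r*\mathbf 1_{Y_i}$ into at most $J_r*\mathbf 1_{Y_{i+1}}$. Iterate (5.3) $\lceil1/\sigma\rceil$ times, using (4.1). This gives
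$$E\le(1+C\xi)J_r*\mathbf 1_Y+\varepsilon+C\xi\big(\beta r^{-\sigma}+\psi_0+O\big)+C\delta^2.$$
Here $C\xi r^{-\sigma}\le\sigma L^{-\sigma}$, because $L\le r^{8/5}$. For large $C_0$, condition 4 now gives $h'-h\le-2\gamma-2\delta^2+C\xi^2\omega$ on $\Lambda^+$. Hence $\omega=0$ and
$$h'\le h-2\gamma-2\delta^2\quad\text{on }\Lambda^+.\tag{5.4}$$

*Step 3: the boundary.* Let $x\in\tilde S\setminus\Lambda$ be within distance $r$ of $\Lambda$. We claim that $\Phi x\in S$.

If $x$ is low, take its cell $Z$ and round $\sup_{V(Z)}h'$ up to a grid value $g$. Then $x\in\bar L^-(Z,g)$, so $x\in L^-(Z,g)$ by (T1). By Step 1 and (5.4), implication (5.2) applies.

If $x$ is high, take the cell $Z$ of $\Phi x$ and round $\inf_{V(Z)}h_S$ down to $g$. Step 1 and (5.4) give $h'\le g-\gamma$ on $\Phi^{-1}V(Z)$. Since $\tilde S$ is generated on $\Lambda^+$, induction gives $\Phi x\in\bar L^+(Z,g)$. So $\Phi x\in L^+(Z,g)\subset S$.

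Finally, suppose $\tilde S$ activates $w\in\Lambda$. All points of $\tilde S$ within distance $r$ of $w$ are mapped into $S$. By (5.4), $S$ activates $\Phi w$, so $\Phi w\in S$. Thus $\tilde S=S'$. ∎

## 6. A polynomially small depinning window

A *frame* is a point $x$ with a unit vector $\nu$. In a frame, $z=\langle\,\cdot-x,\nu\rangle$ is the *height*, $H_s=\{z\le s\}$, and $H=H_0$.

**Proposition 6.1 (Sharp depinning).** *One can define bad cubes satisfying (B), and numbers $f_j$ with $f_0=0$ and $|f_{j+1}-f_j|\le4\delta_j$, as follows. At each level and in each frame, each of these events has probability at least $1-\ell^{-2M}$:*

- **(Adv)** *$S_j(H_{-a},\,H_{-a}\cup B(x,\ell),\,f_j+\delta)$ contains all regular points of $B(x,2)$.*
- **(Pin)** *$S_j(H_a\setminus B(x,\ell),\,H_a,\,f_j-\delta)$ contains no regular point of $B(x,2)$.*

The proof is by induction and occupies this section. We repeatedly use one geometric fact.

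**(F)** Let a ball of radius comparable to $\ell$ protrude from a half-space by at most $Ca$. At a point of the cap, compare the union of the two sets with the tangent half-space. Their symmetric difference occupies a fraction at most $C\ell^{-1/4}$ of every sphere centred at that point.

Indeed, the tangent plane is tilted by $O(\ell^{-1/4})$. This bounds the part of the union outside the tangent half-space. On the sphere of radius $s$, the missing part has fraction at most $C\min(s/\ell,\ \ell^{-1/4}+a/s)$.

### The initial level

Let $j=0$. Partition $B(x,R)$ into cubes of side $k^{-1/(10d)}$. By $m$-th moment bounds, with probability at least $1-k^{-2M}$, (T4) holds, every such cube has density $1\pm k^{-1/4}$, and $D_0$ has density at most $k^{-1/4}$ in each. For the regions $\Omega$ below, the regular points of $\Omega$ then produce the field $J*\mathbf 1_\Omega$ up to a negligible error. The field of $D_0$ is negligible.

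For (Adv), let $B_s=B(x-\ell\nu,\ell+s)$ with $-a\le s\le3$. Suppose the regular points of $H_{-a}\cup B_s$ are active. By (F), the total field within distance $c\delta$ of the cap is at least $1/2+\delta/2$. This exceeds every threshold in $I$, so $s$ can be increased to $3$.

For (Pin), consider the first regular point activated in $B(x+\ell\nu,\ell+3)$. By (F) applied to complements, its total field is at most $1/2-\delta/2$. This is a contradiction.

### Bad cubes and local rules

Assume (Adv) and (Pin) have been proved at level $j$. For a $j$-cube $Q$, use its auxiliary variable to generate a sample $X^Q$ from the conditional law given the positions, weights and rounded thresholds in the core. Fix a net of at most $\ell^{4d}$ frames in $Q$, of mesh $1$ in position and $\ell^{-2}$ in direction.

Call $Q$ *good* if $X^Q$ is tame around the centre of $Q$ and satisfies (Adv) and (Pin) in all these frames. Otherwise $Q$ is *bad*. Then (B) holds.

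A region is *simple* if it is a Boolean combination of at most $K+10$ half-spaces and balls of radius at least $\ell$. Let $\ell'=\ell^{9/8}$ and $J'=J\mathbf 1_{|\cdot|\ge\ell'}$. Moving the boundaries of a simple region by at most $a$ changes $J'*\mathbf 1_\Omega$ negligibly.

**Lemma 6.2 (Local rules).** *Let $(x,\nu)$ be a frame with $x$ in a good cube, and let $X$ be tame around a point within distance $R/2$ of $x$. Let the constant field $f$ satisfy $|f-f_j|\le5\delta$. Let $\Omega$ be simple, and let $A$ be a set of regular points outside $B(x,\ell')$.*

**(A)** *Suppose $H_{-a/2}\cap B(x,\ell')\subset\Omega\subset H$ and $A\cap\Omega=\varnothing$. Let $S$ be closed on $D\cup B(x,3\ell)$ and contain $A$ and the regular points of $\Omega$. If*
$$f+JA(x)-(1+\sigma)J'*\mathbf 1_{H\setminus\Omega}(x)\ge f_j+2\delta,$$
*then $S$ contains all regular points of $B(x,1)$.*

**(P)** *Suppose $H\subset\Omega$ and $\Omega\cap B(x,\ell')\subset H_{a/2}$. Let $S\subset D\cup\Omega$ be generated on $D\cup B(x,3\ell)$, and let $A\subset\Omega\setminus S$. If*
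$$f-JA(x)+(1+\sigma)J'*\mathbf 1_{\Omega\setminus H}(x)\le f_j-2\delta,$$
*then $S$ contains no regular point of $B(x,1)$.*

*Proof.* Let $\zeta$ be a $1/\ell$-Lipschitz cutoff between $B(x,3\ell)$ and $B(x,4\ell)$. Let $g=\inf_{B(x,4\ell)}JA$, which differs negligibly from $JA(x)$.

In case (A), Lemma 3.1 gives $S\supset S_j(\Omega,\Omega\cup B(x,3\ell),f+g\zeta)$. Apply Lemma 5.1 with this as the larger experiment. The smaller one is (Adv) in $X^Q$, in the nearest net frame. Take $\Phi$ to be the identity and $\Lambda=B(x,2\ell)\cap\{z\ge-3a/4\}$.

The flat part of $\partial\Lambda$ is high. The spherical part is low. Thus conditions 1–3 hold. The set $Y$ misses $B(x,\ell'/2)$. It lies in $H\setminus\Omega$, apart from thin boundary layers, a wedge of angle $O(\ell^{-2})$, and points at distance at least $R/2$. These exceptions contribute negligibly. Since $\psi_0\le6\delta$, condition 4 holds.

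In case (P), Lemma 3.1 gives $S\subset S_j(\Omega\setminus B(x,3\ell),\Omega,f-g\zeta)$. Use this as the smaller experiment, and (Pin) in $X^Q$ as the larger one. Take $\Lambda=B(x,2\ell)\cap\{z\le3a/4\}$. Now the flat boundary is low and the spherical boundary is high. The set $Y$ lies in $\Omega\setminus H$ up to the same exceptions. ∎

Let $\mathcal G_j(x_0)$ be the event that $X$ is tame around $x_0$ and that no $K$ bad $j$-cubes with disjoint cores meet $B(x_0,R_j)$. By (B) and Lemma 4.2, it has probability at least $1-2\ell_{j+1}^{-3M}$.

Put $\Gamma=\ell_j^{1/(2K)}$. On $\mathcal G_j(x_0)$ there are a radius $\rho\in[\ell_j^2,\ell_j^3]$ and at most $K$ centres $o_i$ of bad cubes, called *obstacles*, with two properties. They are at mutual distance at least $\Gamma\rho$, and the balls $B(o_i,\rho/2)$ cover the bad cubes meeting $B(x_0,R_j)$. To find them, start with a maximal family with disjoint cores and $\rho=\ell_j^2$. Whenever two centres are too close, drop one and multiply $\rho$ by $4\Gamma$.

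Let $\mathcal O$ be the union of the closed balls $B(o_i,\rho)$. All points of $X\cap\mathcal O$ belong to $D_{j+1}$.

**Lemma 6.3 (Droplets are blocked).** *Assume $\mathcal G_j(x_0)$ and $|f-f_j|\le5\delta_j$. Let $v\in B(x_0,3\ell_{j+1})\setminus\mathcal O$ be $j$-regular, and let $S$ be generated on $D_j\cup B(v,3\ell_j)$. If the $j$-regular points of $S\setminus\{v\}$ in $B(v,\rho_j^2/2)$ lie in $\mathcal O$, then $v\notin S$.*

*Proof.* Take the frame at $v$ pointing away from the nearest obstacle, or any frame if there is none. Apply (P) with $\Omega=H\cup\mathcal O\cup B(v,\rho_j^2/2)^c$.

The nearest ball of $\mathcal O$ lies in $H$, and the others contribute $O(\Gamma^{-d})$. So the loss term is at most $C\rho_j^{-2\sigma}+C\delta_j^2$. Let $A$ be the regular points of $H\setminus\mathcal O$ at distance between $10\rho_j$ and $20\rho_j$ from $v$. By (T3), $JA(v)\ge c\sigma\rho_j^{-\sigma}$. This exceeds the loss by more than $7\delta_j$. ∎

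### Amplifying a small field

For the rest of this section, unindexed parameters and the word "regular" refer to level $j+1$.

In a frame at $x$, call a simple region $\Omega$ *nearly flat* if $(\Omega\triangle H)\cap B(x,a)\subset\{|z|\le t\}$ and
$$\int_{(\Omega\triangle H)\setminus B(x,a)}J(x-y)\,dy\le C\ell^{-1/4}.$$
Here we allow balls of radius at least $\ell/2$ in the description of $\Omega$.

**Lemma 6.4 (Amplification).** *There is $f_{j+1}$ with $|f_{j+1}-f_j|\le4\delta_j$ such that every frame has an event of probability at least $1-2\ell^{-3M}$, on an enlarged space, on which the following hold whenever $X$ is tame around a point within distance $3\ell$ of $x$.*

1. *Let $f=f_{j+1}+\delta$. Let $S$ be closed on $D\cup B(x,a)$ and contain the regular points of a nearly flat $\Omega\subset H$. Then there is $A\subset S\cap\{z\ge t\}$ with $f+JA\ge f_j+4\delta_j$ on $B(x,u^{14})$.*
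2. *Let $f=f_{j+1}-\delta$. Let $S\subset D\cup\Omega$ be generated on $D\cup B(x,a)$, with $\Omega\supset H$ nearly flat. Then there is $A\subset\{z\le-t\}\setminus S$ with $f-JA\le f_j-4\delta_j$ on $B(x,u^{14})$.*

*In both cases $A$ consists of regular points outside $B(x,2u^{14})$.*

*Proof.* Fix $f_*\in[f_j-4\delta_j,f_j+4\delta_j]$. Let $\eta=\delta/2$, $C_1=3C_0$, and
$$\mathcal E=\{2^i\eta/C_1:\ i\ge0,\ 2^i\eta\le4\delta_j\}.$$

*Step 1: trials.* For $L\in[u^{14},u^{16}]$ and $e\in\mathcal E$, put $\beta=eL^\sigma/\sigma$ and $T=\beta L$. Since $\delta_j=\ell^{-\sigma}$ and $L\le\ell^{0.16}$,
$$t\ll T\ll L,\qquad\beta^2\ell^{\sigma/10}\le e,\qquad\sigma\beta L^{-\sigma}=e.\tag{6.1}$$
In standard coordinates let
$$P=\{|y|\le2L,\ |z|\le T\},\qquad P_0=\{|y|\le L/2,\ |z|\le T/8\}.$$
Let $\zeta$ be a radial Lipschitz cutoff between $B(0,10L)$ and $B(0,20L)$. For $|g|\le1$, the *trial* $(L,e,g)$ is
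$$S_{j+1}\big(\{z\le-T\},\ \{z\le-T\}\cup P,\ f_*+g\zeta\big).$$

Call the trial *rising* if, with probability at least $1/2$, its density in $P_0$ is at least $1/2$. Otherwise call it *falling*. A realization *succeeds* if its sample is tame around $0$ and this density is at least $1/2$ for a rising trial, or below $1/2$ for a falling trial. Success has probability at least $1/3$.

*Step 2: inserting a trial.* Let $c\in\partial H$ with $|c-x|\le u^{17}$, and let $\Omega$ be as in the corresponding part of the lemma.

For a rising trial, map the origin to $c+(T/2)\nu$ by an isometry aligning the vertical with $\nu$. Let $B$ be the image of $B(0,10L)$, and recentre $\zeta$ accordingly. Form the trial's sample from $X\cap B$, completed independently. Suppose $g^+\ge g+C_1e$.

Apply Lemma 5.1 with the trial as the smaller experiment and $S_{j+1}(\Omega,\Omega\cup B,f_*+g^+\zeta)$ as the larger. In trial coordinates take
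$$\Lambda=\{|y|\le3L,\ -3T/4\le z\le2T\}.$$
Its bottom is high and its other faces are low. The set $Y$ is at distance at least $a/2$ and contributes negligibly. Also $\psi_0=0$. So (6.1) gives condition 4. If the trial succeeds, (T3) shows that the larger experiment contains regular mass at least $|P_0|/4$ in the image of $P_0$. This image lies at heights between $3T/8$ and $5T/8$.

For a falling trial, first map $c+2T\nu$ to the origin isometrically, so that $H$ becomes $\{z\le-2T\}$. Then apply $\Psi_{L,\beta}$. Call the composition $\Phi$, and let $B=B(c+2T\nu,10L)$. Since $\Phi$ preserves volume, $\Phi(X\cap B)$, completed independently, is a sample. Use it for the trial. Suppose $g^-\le g-C_1e$.

Apply Lemma 5.1 with $S_{j+1}(\Omega\setminus B,\Omega,f_*+g^-\zeta)$ as the smaller experiment and the trial as the larger. Take
$$\Lambda=\Phi^{-1}\{|y|\le3L/2,\ -5T/4\le z\le3T/4\}.$$
Within distance $a/2$, the region $\Phi\Omega$ lies below height $3T/5$, and below $-2T+t$ where $|y|\ge L$. So the top and sides of $\Lambda$ are low and its bottom is high. Again $Y$ contributes negligibly, $\psi_0=0$, and (6.1) gives condition 4. If the trial succeeds, the smaller experiment omits regular mass at least $|P_0|/4$ in $\Phi^{-1}P_0$. This set lies at heights between $-5T/8$ and $-3T/8$.

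*Step 3: two chains.* Let $n_0$ be a large constant. Use the scales $L_i=u^{16}(100n_0)^{-i}$ for $0\le i<n_1$, with $n_1$ maximal subject to $L_{n_1-1}\ge u^{14}$. At stage $i$ use $n_0$ centres on a ray in $\partial H$, at distances $50L_i,100L_i,\dots,50n_0L_i$ from $x$. The balls $B(c,21L_i)$ are all disjoint, and those of later stages lie in $B(x,L_i)$.

The mass supplied by one success produces a field at least $qe$ on $B(x,L_i)$, where $q=c(100n_0)^{-d-1}$. In particular, $q$ does not depend on $\sigma$.

The *upper chain* starts from $g^+=\eta$. At stage $i$, let $e^+$ be the largest $e\in\mathcal E$ for which there is a rising trial $(L_i,e,g)$ with $g+C_1e\le g^+$. Put $e^+=0$ if there is none. Run such a trial at all $n_0$ centres. On a success, add $qe^+$ to $g^+$.

Given the past, the trials are independent. Using extra randomness, discard successes so that each stage succeeds with probability exactly $1-(2/3)^{n_0}$. If $e^+=0$, simply toss a coin with that probability. The law of the chain then does not depend on the frame.

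The *lower chain* starts from $g^-=-\eta$. It is defined in the same way, using falling trials with $g-C_1e\ge g^-$ and subtracting $qe^-$.

Take $S$ as in part 1, but with field $f_*+\eta$. We claim that after stage $i$ it contains a set $A$ with $\eta+JA\ge g^+$ on $B(x,L_i)$. Indeed, Lemma 3.1 turns the earlier protrusions into the field needed in Step 2, and a success supplies a new disjoint protrusion. Likewise, a set as in part 2 with field $f_*-\eta$ omits a set $A$ with $-\eta-JA\le g^-$.

*Step 4: the gap grows.* Run independent copies of the two chains. Their gap $g^+-g^-$ never decreases. Suppose it is at most $8\delta_j$, and choose the largest $e\in\mathcal E$ with $2C_1e\le g^+-g^-$.

The trial $(L_i,e,(g^++g^-)/2)$ is rising or falling. In either case it is available to one of the chains, so
$$\max(e^+,e^-)\ge\frac{g^+-g^-}{4C_1}.$$
Thus a stage at which both chains succeed multiplies the gap by at least $1+q/(4C_1)$.

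We have $n_1\ge\log\ell/(50\log(100n_0))$. The probability that fewer than half of the stages are double successes is at most
$$2^{n_1}\big(2(2/3)^{n_0}\big)^{n_1/2}\le\ell^{-6M}$$
for a suitable $n_0=n_0(d)$. Otherwise the final gap is at least $\min(8\delta_j,\ \delta\ell^{c})$, with $c=c(d)>0$. Since $\delta=\ell^{-\kappa\sigma}$, this minimum is $8\delta_j$ for small $\sigma$. By independence, the final values satisfy
$$\mathbb P(f_*+g^+<f_j+4\delta_j)\ \mathbb P(f_*+g^->f_j-4\delta_j)\le\ell^{-6M}.$$

Call $f_*$ *advancing* if the first factor is at most $\ell^{-3M}$, and *pinning* if the second is. Every $f_*$ has at least one of these properties. The left endpoint of its range is pinning, and the right endpoint is advancing. So a grid of mesh at most $\delta$ containing both endpoints has a pinning value immediately followed by an advancing one. Let $f_{j+1}$ be their midpoint. Step 3 and monotonicity in the field prove the lemma. ∎

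### The induction step

Fix a frame $(x_0,\nu_0)$, with half-spaces $H^0_s$. Assume $\mathcal G_j(x_0)$, and that $X$ is tame around $x_0$ at level $j+1$. Assume also the events of Lemma 6.4 at all points of a unit net in $B(x_0,\ell/2)$, for two normals: the one pointing away from $x_0-\ell\nu_0$, and the one pointing towards $x_0+\ell\nu_0$. All this has probability at least $1-\ell^{-2M}$. We show that (Pin) and (Adv) follow.

*Proof of (Pin).* Let $f=f_{j+1}-\delta$. Choose $s\in[3,a]$ so that the boundary of $B=B(x_0+\ell\nu_0,\ell+s)$ is at distance at least $\rho_j^2$ from every obstacle. The initial set of the experiment misses $B$.

Suppose some $j$-regular point of $B\setminus\mathcal O$ is activated. Let $v$ be the first in an enumeration of the activations, and let $S$ be the active set just after $v$ is added.

If $v$ is within distance $2\rho_j$ of an obstacle, then $B(v,\rho_j^2/2)\subset B$. This contradicts Lemma 6.3.

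Otherwise $v$ is $(j+1)$-regular, so it lies in the cap $B\cap H_a^0$. The other $(j+1)$-regular points of $S$ lie in $H_a^0\setminus B$. In the nearest net frame, the union of this region with $H_2$ is nearly flat by (F). Lemma 6.4(2) gives a set $A$, disjoint from $S$, with $f-JA(v)\le f_j-4\delta_j$.

Apply (P) at level $j$ in the parallel frame at $v$, with
$$\Omega=H\cup(H^0_a\setminus B)\cup B(x_0,R_j/2)^c\cup\bigcup_{o_i\in B}B(o_i,\rho)\cup\bigcup_{o_i\notin B}B(o_i,2\rho_j).$$
This region contains all $j$-regular points of $S$. The small balls are at distance at least $\rho_j$ from $v$, and the large ones at distance at least $\rho_j^2/2$. Together with (F), this makes the loss $O(\delta_j^2)$. So $v\notin S$, a contradiction.

Since $B(x_0,2)\subset B$, and $\mathcal O$ contains no $(j+1)$-regular point, (Pin) holds.

*Proof of (Adv).* Let $f=f_{j+1}+\delta$, and let $S$ be the final set. Call a region *filled* if $S$ contains its $j$-regular points. Choose $s_0\in[a,2a]$ so that the boundary of $H^*=H^0_{-s_0}$ is at distance at least $\rho_j^2$ from every obstacle.

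The *holes* are the closed balls $B(o_i,2\rho_j)$ for $o_i\in H^*$, and $B(o_i,\rho)$ for the other obstacles. Put
$$B_s=B(x_0-\ell\nu_0,\ell+s),\qquad\Omega_s=\big((H^*\cup B_s)\cap B(x_0,R_j/2)\big)\setminus\text{holes}.$$
The region $\Omega_{-s_0}$ is filled, and (Adv) follows once $\Omega_3$ is filled. So assume $\Omega_s$ is filled, and take $x\in\partial B_s$ outside $H^0_{-s_0-1}$. It suffices to show that $B(x,1)$ minus the holes is filled.

Use the outward frame at $x$, and call $\Omega_s\cap H$ the *base*. All $(j+1)$-regular points of $H^*\cup B_s$ are in $S$. By (F) and Lemma 6.4(1) in the nearest net frame, there is $A\subset S$, above $H$ and outside $B(x,u^{14})$, with
$$f+JA\ge f_j+4\delta_j\quad\text{on }B(x,\rho_j).$$
If no obstacle is within distance $\Gamma^{1/4}\rho$ of $x$, the loss of the base is $O(\delta_j^2)$, and (A) fills $B(x,1)$.

Now suppose an obstacle $o$ is within that distance. We first increase the field near $o$, and then go around it.

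**Claim.** *There is $C_2=C_2(d)$ with the following property. Let $\Gamma^{1/2}\rho\le w\le\Gamma^{3/4}\rho$ and $\delta_j\le\beta\le1$. Let $A'\subset S$ consist of $j$-regular points above $H$ and outside $B(o,200w)$, with*
$$f+JA'\ge f_j+3\delta_j+C_2\sigma\beta w^{-\sigma}\quad\text{on }B(o,100w).$$
*Move a ball $B'$ of radius $w/\beta$ continuously, starting inside $H_{-1}$ and staying below height $10\beta w$. Suppose its part above height $-5$ stays in $B(o,50w)$, and that no point of $B'$ within distance $w$ of this part lies in a hole. Then the region swept above height $-1$ is filled.*

To prove this, move $B'$ in steps of length less than one. Since $B_s\supset H_{-1}\cap B(x,\rho_j)$, it suffices to apply (A) at each $x'\in\partial B'$ of height at least $-3$. Let $H'$ be the tangent half-space there. Let $\Omega$ be $B'$ inside $B(x',w)$, and the intersection of the base with $H'$ outside $B(x',w)$. This region is filled.

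The loss inside $B(x',w)$ is at most
$$C\int_0^w\frac{s\beta}{w}\,\sigma s^{-1-\sigma}\,ds\le C\sigma\beta w^{-\sigma}.$$
Outside this ball, let $I_-$ and $I_+$ be the integrals of $J(x'-\cdot)$ over $H'\setminus\text{base}$ and $\text{base}\setminus H'$. Replacing the base by $H$ changes them by $O(\delta_j^2)$.

The normals of $H$ and $H'$ differ by $O(\beta)$, so $I_\pm\le C\beta w^{-\sigma}+C\delta_j^2$. All half-spaces through $x'$ have the same integral. Therefore, up to $O(\delta_j^2)$, the difference $I_--I_+$ is at most the integral over a slab of thickness $10\beta w$. That integral is at most $C\sigma\beta w^{-\sigma}$.

Add to $A'$ the $j$-regular points counted by $I_+$. By (T3), they contribute at least $(1-\sigma)I_+-C\delta_j^2$. The net loss in (A) is thus at most $C\sigma\beta w^{-\sigma}+C\delta_j^2$, which proves the claim.

Put $w_i=100^{-i}\Gamma^{3/4}\rho$ and $\mu_0=\delta_j$. Suppose we have a set $A'$, placed as in the claim, with $f+JA'\ge f_j+3\delta_j+\mu_i$ on $B(o,100w_i)$. For $i=0$ take $A'=A$. Let
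$$\beta_i=1\wedge\frac{\mu_iw_i^\sigma}{C_2\sigma}.$$

If $\beta_i<1$, use the claim to raise a ball of radius $w_i/\beta_i$ until its top is at height $\beta_iw_i$, at lateral distance $10w_i$ from $o$. The resulting cap has volume at least $c\beta_iw_i^d$. Its $j$-regular points add at least $c\sigma\beta_iw_i^{-\sigma}$ to the field on $B(o,w_i)$.

Adding these points to $A'$ gives $\mu_{i+1}=(1+c/C_2)\mu_i$. For small $\sigma$, it follows that $\beta_{i+1}\ge1\wedge(1+c')\beta_i$, with $c'=c'(d)>0$. After at most $C\log(1/\delta_j)$ steps we reach $\beta_i=1$. Throughout these steps $w_i\ge\delta_j^Cw_0\ge\Gamma^{1/2}\rho$.

Finally, apply the claim with $w=w_i$ and $\beta=1$. Start the centre of the ball at $o-2w\nu$, and move it through the shell $\{c:\ w+\rho<|c-o|\le2w\}$. This shell is connected because $d\ge2$. The balls cover $B(o,w)$ minus the hole at $o$, and $B(x,1)\subset B(o,w)$. This proves (Adv), and completes the proof of Proposition 6.1. ∎

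## 7. The jump: proof of Theorem 2.3

Let $f_c=\lim_jf_j$. Then $|f_c-f_j|\le5\delta_j$ for all $j$, and in particular $|f_c|\le k^{-2\sigma}$.

**The case $f\le f_c$.** By monotonicity take $f=f_c$. Let $S^{(j)}$ be the final set when only points of $B(0,\ell_{j+1})$ may be activated. On $\mathcal G_j(0)$, Lemma 6.3 shows that there is no first active $j$-regular point outside $\mathcal O$. Hence $S^{(j)}\subset D_{j+1}$.

The sets $S^{(j)}$ increase to $S_f$, and $\mathbb P(\mathcal G_j(0))\to1$. So $S_f\subset D_\infty$ almost surely. By (3.1), the active fraction is at most $4/k$.

**The case $f>f_c$.** Choose $j_0$ so large that $f\ge f_j+5\delta_j$ for $j\ge j_0$. Consider the event that, for every $j\ge j_0$, no bad $j$-cube meets $B(0,2R_{j+1})$, and $X$ is tame at level $j$ around every integer point of that ball. The ball has volume $O(\ell_j^{2d\kappa^2})$, and $M=3d\kappa^2$. So this event has probability at least $1/2$ for large $j_0$.

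On this event, start the growth with all points of $B(0,R_{j_0})$ active. Suppose the $j$-regular points of $B(0,s)$ are active, where $R_j\le s\le R_{j+1}$. At each boundary point the loss in (A) is at most $Cs^{-\sigma}\le C\delta_j^2$. Apply (A) with field $f_j+5\delta_j$ and $A=\varnothing$. The $j$-regular points of $B(0,s+1)$ become active. Since $D_j\subset D_{j+1}$, the induction continues through all levels and activates $X\setminus D_\infty$.

By (3.1), Fatou's lemma and Markov's inequality, $D_\infty$ has lower limiting fraction at most $16/k$ with probability at least $3/4$. Thus, with probability at least $1/4$, growth from the fully active ball reaches an upper limiting fraction at least $1-16/k$.

This last event does not depend on the thresholds inside $B(0,R_{j_0})$. It also persists if we make a larger ball fully active. Given all positions and weights, the finitely many thresholds in the ball are independent, and we need them to lie below $f$.

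If $\mathbb P(\theta<f\mid W)>0$ almost surely, as in both of our applications, this has positive conditional probability. In general, insert finitely many additional points with $\theta<f$ into $B(0,R_{j_0})$. With enough total weight, they activate all the original points of the ball. Since $\mathbb P(\theta<f)>0$, some fixed number of independent insertions achieves this, together with the growth event, with positive probability. The law of a Poisson process with these insertions is absolutely continuous with respect to the original law, and adding points only helps the growth.

So, with positive probability, $S_f$ has upper limiting fraction at least $1-16/k$. The set $S_f$ is a translation-equivariant function of a marked Poisson process. By ergodicity its limiting fraction exists and is almost surely constant. It is therefore at least $1-16/k$. ∎
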